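\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hck}{\mathcal H_{\mathrm{CK}}}
\newcommand{\hgl}{\mathcal H_{\mathrm{GL}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
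\newcommand{\sfb}{\mathsf b}
\newcommand{\sfr}{\mathsf r}
\newcommand{\D}{\mathrm D}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tens}{{\textstyle\bigotimes}}

\title{Projective naturality of the It\^o--Stratonovich isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellingeri, Ferrucci and Tapia convert branched rough paths into geometric ones through a Hopf isomorphism that is natural for linear maps. We construct an explicit isomorphism, together with a bracket extension, that commutes with pushforward through every projective (fractional linear) map, in all dimensions and at every roughness $\rho$. This is optimal. For $\rho\ge4$ it commutes with no other smooth map. For $\rho\ge3$ no natural isomorphism commutes with a non-projective diffeomorphism in dimension at least two, already on quasi-geometric rough paths. On a manifold with a torsion-free connection we obtain an It\^o--Stratonovich correspondence that depends only on the unparametrised geodesics and, for $\rho\ge3$, determines them. Finally, projective naturality makes the isomorphism unique up to level three, while from level four on no class of smooth maps does.
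\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a continuous semimartingale $X$, the conversion rule
\[
\int X^\alpha\circ\dif X^\beta=\int X^\alpha\,\dif X^\beta+\frac12[X^\alpha,X^\beta]
\]
can be applied before or after a smooth change of variables $f$, with the same result. If $\bX$ is the It\^o rough path and a bar denotes conversion to Stratonovich form, this says that
\begin{equation}\label{eq:commute}
\overline{f_*\bX}=f_*\overline\bX .
\end{equation}
It is because of \eqref{eq:commute} that the conversion makes sense on a manifold. The theory of non-geometric rough paths of roughness $\rho<3$ on manifolds is developed in \cite{ABCF22}.

For larger $\rho$, Stratonovich calculus is replaced by Lyons's geometric rough paths \cite{Lyo98}, and It\^o calculus by Gubinelli's branched rough paths \cite{Gub10}, which are defined on the Connes--Kreimer Hopf algebra $\hck$. Hairer and Kelly \cite{HK15} passed from the second kind to the first by a non-canonical extension. Boedihardjo and Chevyrev \cite{BC19} did so by an isomorphism that depends on a basis. Bellingeri, Ferrucci and Tapia \cite{BFT26} removed this dependence: they gave an explicit isomorphism from $\hck$ to the shuffle algebra over its primitive elements that is natural in the underlying vector space. In other words, it satisfies \eqref{eq:commute} for affine $f$. Foissy and Patras \cite{FP24} then found such an isomorphism for every family of Lie idempotents, and treated ungraded commutative $\mathbf B_\infty$-algebras.

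Two questions are left open in \cite[\S3.3]{BFT26}. The first is whether \eqref{eq:commute} can hold for nonlinear $f$, as is needed to convert Ferrucci's branched rough paths on manifolds \cite{Fer22}. The second is the conjecture that a suitable naturality constraint makes the isomorphism unique.

A heuristic argument indicates what to expect. A quasi-geometric rough path \cite{Bel23} behaves like a succession of small jumps, and Hoffman's exponential \cite{Hof00} replaces each jump by a segment. A nonlinear map bends the segment. The area between arc and chord is cubic in the jump, so it should become visible at $\rho=3$, unless the map sends lines to lines. We prove that this obstruction is real, and that for projective maps there is no obstruction at any order, for arbitrary branched rough paths.

The paper is organised as follows. Section~\ref{sec:algebra} recalls the theorem of \cite{BFT26} and describes Kelly's simple bracket extensions \cite{Kel12} by a Hopf algebra. Section~\ref{sec:push} constructs pushforwards and reduces \eqref{eq:commute} to an algebraic identity.

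Section~\ref{sec:iso} contains the main result, Theorem~\ref{thm:main}: an explicit natural isomorphism and an explicit bracket extension for which \eqref{eq:commute} holds for all projective maps. They are obtained by applying a projection to the generators of \cite{BFT26}. Theorem~\ref{thm:optimal} shows that the class of maps cannot be enlarged. We then show that the bracket extension of \cite{BFT26} has to be modified for the theorem to hold, and that the uniqueness conjecture fails for every constraint of the form \eqref{eq:commute}.

In Section~\ref{sec:manifolds} we pass to manifolds. Theorem~\ref{thm:manifold} gives an It\^o--Stratonovich correspondence at every roughness and identifies what it depends on when $\rho\ge3$, namely a projective structure. By comparison, the It\^o integrals of \cite{ABCF22,Fer22,Con26} use an affine connection.

\section{Algebraic preliminaries}\label{sec:algebra}

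\subsection{It\^o--Stratonovich isomorphisms}
The letters $V,W$ denote finite-dimensional real vector spaces. \emph{Natural} means natural for linear maps $T\colon V\to W$, whose action we write $T_*$. Subscripts denote homogeneous components. The degree $n$ part of each functor below is a homogeneous polynomial functor of degree $n$. Such functors form a semisimple category, and their values embed as $\mathrm{GL}(V)$-modules in finite sums of copies of $V^{\otimes n}$.

The algebra $\hck(V^*)$ is spanned by rooted forests decorated by $V^*$. The operator $B_\gamma$ that grafts a forest onto a new root labelled $\gamma$ is a cocycle:
\begin{equation}\label{eq:cocycle}
\Delta B_\gamma(h)=B_\gamma(h)\otimes1+h_{(1)}\otimes B_\gamma(h_{(2)}).
\end{equation}
A commutative algebra with linear operators $B_\gamma$, depending linearly on $\gamma$, receives a unique algebra morphism from $\hck(V^*)$ that intertwines them. It is a Hopf morphism if the target is a Hopf algebra and the operators are cocycles \cite{CK98}. The graded dual of $\hck(V^*)$ is the Grossman--Larson algebra $\hgl(V)=\cU(\fg)$, where $\fg=\fg(V)$ is the Lie algebra spanned by trees. We write $\star$ for the product of any enveloping algebra.

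Let $\cP$ be the space of primitive elements of $\hck$. We use the following facts from \cite{Foi02} and \cite[\S1]{BFT26}. The natural growth $h\top k$ grafts all roots of $h$ onto one vertex of $k$ and averages over that vertex, with $1\top k=k$. For $p\in\cP$, the map $h\mapsto h\top p$ is a cocycle. There is a natural projection $\pi\colon\hck\to\cP$ with $\pi(1)=0$ and
\begin{equation}\label{eq:pi}
h=h_{(1)}\top\pi(h_{(2)})\qquad\text{whenever }\varepsilon(h)=0 .
\end{equation}
The image $\cQ\subset\hgl$ of $\pi^*$ is dual to $\cP$. It contains the forests $\bullet_v^n$, and $\cQ_1=V$, $\cQ_2\cong S^2V$. The tensor algebra $\tens(\cQ)$, with $\cQ$ primitive, is dual to the shuffle algebra over $\cP$. Let $\e=\log_*(\id)$ be the Eulerian idempotent of $\hgl$.

\begin{theorem}[{\cite[Theorem 3.4]{BFT26}}, in dual form]\label{thm:BFT}
The map $q\mapsto\e(q)$ extends to a natural isomorphism of graded Hopf algebras $\tens(\cQ)\to\hgl$.
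\end{theorem}

Thus $\fg$ is the free Lie algebra on $\e(\cQ)$. Recall that in a positively graded free Lie algebra, every graded complement of the derived algebra is a free generating space.

\begin{definition}
An \emph{It\^o--Stratonovich isomorphism} is a natural Hopf morphism $\Lambda\colon\tens(\cQ)\to\hgl$ such that $\Lambda(q)-\e(q)\in[\fg,\fg]$ for all $q\in\cQ$.
\end{definition}

These maps are bijective. Their adjoints are exactly the natural Hopf isomorphisms from $\hck$ to the shuffle algebra over $\cP$ that restrict to the identity on $\cP$. Undecorated forests are counted by $F=1+x+2x^2+4x^3+9x^4+20x^5+48x^6+\dotsb$, so
\begin{equation}\label{eq:dims}
\sum_n\dim\cQ_n(\R)\,x^n=1-1/F=x+x^2+x^3+2x^4+3x^5+8x^6+\dotsb .
\end{equation}

\subsection{Bracket extensions}
To push a branched rough path forward, one must integrate against functions of its trace. Kelly \cite{Kel12} does this by adding labels for the higher variations of the path, and Ferrucci \cite{Fer22} adds a consistency requirement. The following algebra is modelled on their constructions.

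Let $A=\bigoplus_{k\ge1}S^kV^*$ be the space of polynomials on $V$ vanishing at $0$, and grade $\hck(A)$ by the total degree of the labels. We identify a polynomial $g$ with the corresponding polynomial in the vertices $\bullet_\gamma$, $\gamma\in V^*$, so that $g_{(1)}(x)g_{(2)}(y)=g(x+y)$. This element should not be confused with the single vertex $\bullet_g$. With the convention $B_1=0$, put
\begin{equation}\label{eq:I}
I_g(h)=B_{g_{(2)}}(g_{(1)}h).
\end{equation}
This represents $\int h\,\dif g(X)$, expanded by It\^o's formula. We have $I_1=0$, $I_\gamma=B_\gamma$ for $\gamma\in V^*$, and
\begin{equation}\label{eq:DeltaI}
\Delta I_g(h)=I_g(h)\otimes1+g_{(1)}h_{(1)}\otimes I_{g_{(2)}}(h_{(2)}).
\end{equation}
Let $\mathcal J$ be the smallest ideal that is stable under all $B_g$ and contains the elements $w_g=I_g(1)-g+g(0)$. By \eqref{eq:DeltaI}, $\Delta w_g=w_g\otimes1+g_{(1)}\otimes w_{g_{(2)}}$. Together with \eqref{eq:cocycle}, this shows that $\mathcal J$ is a graded Hopf ideal. We set
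\[
\cB(V)=\hck(A)/\mathcal J,
\]
and write $\cU(\hg)$ for its graded dual, where $\hg=\hg(V)$ is the Lie algebra of primitive elements.

The algebra $\cB(V)$ is generated from $1$ by products and the operators $I_g$. It has the following \emph{universal property}. Let $R$ be a commutative $S(V^*)$-algebra with linear operators $I_g$, depending linearly on $g\in A$, such that $I_g(1)=g$. Then there is a unique algebra morphism $\cB(V)\to R$ intertwining the $I_g$. Indeed, \eqref{eq:I} can be solved for operators $B_g$ on $R$ by induction on $\deg g$, and the resulting morphism $\hck(A)\to R$ kills $\mathcal J$.

Let $\sfr\colon\cU(\hg)\to\hgl$ be the adjoint of the obvious map $\hck(V^*)\to\cB(V)$. It forgets the additional labels.

\begin{definition}
A \emph{bracket extension} is a natural Hopf morphism $\sfb\colon\hgl\to\cU(\hg)$ with $\sfr\sfb=\id$.
\end{definition}

The cocycles $h\mapsto h\top\pi(g)$ define a Hopf morphism $\hck(A)\to\hck(V^*)$, which kills $\mathcal J$ by \eqref{eq:pi}. Its adjoint $\sfb_0$ is the simple part of the canonical bracket extension of \cite[\S2.1]{BFT26}. In particular $\sfr$ is surjective. It is bijective in degrees at most two, since the relations eliminate $\bullet_g$ for quadratic $g$. Hence $\hg_1=V$ and $\hg_2\cong V\otimes V$.

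\subsection{The quasi-geometric subalgebra}
For $v\in V$ let $j(v)$ be the character of $\hck(A)$ given by $j(v)(B_gh)=\varepsilon(h)g(v)$ for $g\in A$. Equivalently, $j(v)(I_gh)=\varepsilon(h)g(v)$. It describes one jump of size $v$, with integrands evaluated before the jump. The ideal $\ker j(v)\cap\ker\varepsilon$ is stable under the $B_g$ and contains the $w_g$, so $j(v)$ is a character of $\cB(V)$. Write
\[
\log_\star j(v)=\sum_{n\ge1}\ell_n(v),\qquad\ell_n(v)\in\hg_n,
\]
and let $\fq\subset\hg$ be the Lie subalgebra generated by all $\ell_n(v)$.

The character $\sfr j(v)=\sum_n\bullet_v^n/n!$ vanishes on forests with an edge, so it sends $h\top\pi(g)$ to $\varepsilon(h)g(v)$. Thus $\sfb_0\sfr j(v)=j(v)$. Since $\e$ acts as the logarithm on grouplike elements,
\begin{equation}\label{eq:ell}
\sfb_0\,\e(\bullet_v^n/n!)=\ell_n(v).
\end{equation}
Therefore $\cU(\fq)$ is the free algebra on $\bigoplus_{n\ge1}S^nV$ in which the series $j(v)$ are grouplike. This is the dual of the quasi-shuffle algebra, and the $\ell_n(v)$ are the generators given by Hoffman's isomorphism.

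We call a bracket extension \emph{standard} if $\sfb\sfr=\id$ on $\fq$. This means that quasi-geometric rough paths keep the brackets they already have. The extension $\sfb_0$ is standard.

\section{Pushforwards}\label{sec:push}

\subsection{Morphisms over a smooth map}
Let $\fa,\fa'$ be positively graded Lie algebras with finite-dimensional components, with $\fa_1=V$ and $\fa_1'=W$. Let $O\subset V$ be open. Fix $\rho\ge1$ and put $N=\lfloor\rho\rfloor$.

A \emph{$\rho$-rough path over $\fa$} consists of a trace $X\colon[0,T]\to O$ and elements $\bX_{s,t}\in\cU(\fa)_{\le N}$ with degree one part $X_t-X_s$. They are required to be grouplike and to satisfy $\bX_{s,t}=\bX_{s,u}\star\bX_{u,t}$, both modulo degrees above $N$. Their degree $k$ parts must be $O(\omega(s,t)^{k/\rho})$ for some control $\omega$. We write $\approx$ for equality up to $O(\omega(s,t)^{(N+1)/\rho})$. Rough paths over $\fg$ are branched, those over $\fq$ are quasi-geometric, and those with values in $\tens(\cQ)$ are geometric, of inhomogeneous regularity.

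\begin{definition}
A \emph{morphism over} a smooth map $f\colon O\to W$ is a smooth family of coalgebra maps $\Theta_x\colon\cU(\fa)\to\cU(\fa')$, $x\in O$, that do not raise degree and satisfy
\begin{equation}\label{eq:leibniz}
\Theta_x(a\star u)=\Theta_x(a)\star\Theta_x(u)+\partial_{a_1}\Theta_x(u),\qquad\Theta_x(a)_1=\D f(x)a_1
\end{equation}
for $a\in\fa$ and $u\in\cU(\fa)$. Here $\partial$ is the directional derivative in $x$.
\end{definition}

Such a family fixes $1$ and maps $\fa$ to $\fa'$. It is a morphism between the Lie algebroids $O\times\fa$ and $W\times\fa'$; see \cite{Kap07} for this view of spaces of paths. A graded Hopf morphism is a constant morphism over its degree one part.

\begin{lemma}\label{lem:morphism}
\begin{enumerate}
\item Morphisms compose by $(\Theta'\Theta)_x=\Theta'_{f(x)}\Theta_x$. If $f=\id$ and each $\Theta_x$ is bijective on every $\cU(\fa)_{\le n}$, then the inverses form a morphism.
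\item A morphism is determined by its values on generators of $\fa$. If $\fa$ is free on a graded space $\cY$, every smooth family $\theta_x\colon\cY\to\fa'$ that does not raise degree and satisfies $\theta_x(y)_1=\D f(x)y_1$ extends to a morphism over $f$.
\item For each $\rho$-rough path $\bX$ there is a unique $\rho$-rough path $\Theta_*\bX$ with trace $f(X)$ such that $(\Theta_*\bX)_{s,t}\approx\Theta_{X_s}(\bX_{s,t})$. Moreover $(\Theta'\Theta)_*=\Theta'_*\Theta_*$.
\item Two morphisms over $f$ act in the same way on all $\rho$-rough paths if and only if they agree on $\fa_{\le N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the chain rule and from $\partial(\Theta^{-1})=-\Theta^{-1}(\partial\Theta)\Theta^{-1}$.

(2) Uniqueness follows from \eqref{eq:leibniz}. For existence, let $y\in\cY$ act on $\cU(\fa')$-valued functions by $L_yG=\theta(y)\star G+\partial_{y_1}G$. Extend $L$ to a representation of $\cU(\fa)$ and put $\Theta(u)=L_u1$. Consider the operators $G\mapsto c\star G+\partial_vG$, where $c$ is $\fa'$-valued and $c_1=\D f\,v$. By the symmetry of $\D^2f$, a commutator of two of them has the same form, with $v=0$. So $L_a$ has this form, with $v=a_1$, for every $a\in\fa$. This is \eqref{eq:leibniz}. Compatibility with the coproduct follows by induction on the length of a word.

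(3) Extend $a\mapsto\partial_{a_1}$ to a Hopf morphism $u\mapsto\partial_u$ into the differential operators with constant coefficients. Induction on \eqref{eq:leibniz} gives
\begin{equation}\label{eq:product}
\Theta_x(u\star u')=\Theta_x(u_{(1)})\star\partial_{u_{(2)}}\Theta_x(u'),
\end{equation}
and $\Theta_x(u)_1=\partial_uf(x)$ when $\varepsilon(u)=0$. Since $\bX_{s,u}$ is grouplike up to degree $N$, the operator $\partial_{\bX_{s,u}}$ is Taylor expansion to order $N$ with increment $X_u-X_s$. Hence $\bZ_{s,t}=\Theta_{X_s}(\bX_{s,t})$ satisfies
\[
\bZ_{s,t}\approx\bZ_{s,u}\star\bZ_{u,t},\qquad\Delta\bZ_{s,t}\approx\bZ_{s,t}\otimes\bZ_{s,t},\qquad(\bZ_{s,t})_1\approx f(X_t)-f(X_s).
\]
Its degree $k$ part is $O(\omega^{k/\rho})$, because $\Theta$ does not raise degree. An almost multiplicative functional with these bounds is $\approx$ to a unique multiplicative one \cite[Theorem 3.3.1]{Lyo98}. The proof given there for tensor algebras applies in any truncated connected graded algebra. Call this functional $\bZ'$. Uniqueness, applied to $\Delta\bZ'$ and $\bZ'\otimes\bZ'$, shows that $\bZ'$ is grouplike. It also identifies the trace and gives the composition rule.

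(4) Agreement on $\fa_{\le N}$ implies agreement on $\cU(\fa)_{\le N}$ by \eqref{eq:leibniz}. Conversely, for $a\in\fa_{\le N}$, the truncation of $\exp_\star((t-s)a)$ is a $\rho$-rough path with trace $x+ta_1$ and control $t-s$. Its image on $[0,t]$ is $1+t\Theta_x(a)+o(t)$.
\end{proof}

\subsection{The branched and the geometric pushforward}
Regard $f_x(\xi)=f(x+\xi)-f(x)$ as a formal power series in $\xi$. By the universal property there is a unique algebra morphism $\phi_x$ from $\cB(W)$ to the degree completion of $\cB(V)$ such that
\[
\phi_xI_g=I_{g\circ f_x}\phi_x .
\]
It substitutes $f(X)$ into every iterated integral, as in \cite{Fer22}. Let $\Theta^f_x$ be its adjoint.

\begin{proposition}\label{prop:push}
$\Theta^f$ is a morphism over $f$ from $\hg(V)$ to $\hg(W)$, and $\Theta^{f'\circ f}=\Theta^{f'}\Theta^f$. It maps $\fq(V)$ into $\fq(W)$. Its degree-preserving part is $\D f(x)_*$.
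\end{proposition}

\begin{proof}
The map $\phi_x$ does not lower degree, and its coefficients are polynomials in the derivatives of $f$ at $x$. The composition rule and the last claim follow from the definition. Let $a\in\hg(V)$ and $a'=\Theta_x^f(a)$. As $a$ vanishes on products, $a'_1=\D f(x)a_1$.

The derivation $D_a=(a\otimes\id)\Delta$ is adjoint to $u\mapsto a\star u$. By \eqref{eq:DeltaI},
\[
D_aI_g(h)=\langle a,I_gh\rangle1+I_g(D_ah)+I_{\partial_{a_1}g}(h).
\]
To prove \eqref{eq:leibniz} we must show that $E=D_a\phi_x-\phi_xD_{a'}-\partial_{a_1}\phi_x$ vanishes. It is a derivation along $\phi_x$. Put $G=g\circ f_x$. The scalar terms cancel, and we obtain
\[
E(I_gh)=I_GE(h)+I_{G'}\phi_x(h),\qquad G'=\partial^\xi_{a_1}G-(\partial_{a_1'}g)\circ f_x-\partial^x_{a_1}G .
\]
The chain rule gives $G'=0$, so $E=0$ by induction.

Finally, $\Theta^f_xj(v)=j(f_x(v))$ as formal series in $v$, since both characters send $I_gh$ to $\varepsilon(h)g(f_x(v))$. The homogeneous components of the $j(v)$ span a subcoalgebra that generates $\cU(\fq)$. So \eqref{eq:product} shows that $\Theta^f_x$ preserves $\cU(\fq)$, and hence $\fq$.
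\end{proof}

Let $\cY$ be a graded functor with $\cY_1(V)=V$, such as $\cQ$ or the identity. We denote by $\Xi^f$ the morphism over $f$ from $\tens(\cY(V))$ to $\tens(\cY(W))$ with
\[
\Xi^f_x(y)=\D f(x)_*y,\qquad y\in\cY(V).
\]
This is geometric rough integration of the one-form $\D f(X)_*$: the trace is mapped by $f$, and the correction terms transform as tensors. By \eqref{eq:leibniz},
\begin{equation}\label{eq:tensorial}
\Xi_x^f=\D f(x)_*\quad\text{on the subalgebra generated by }\cY_{\ge2}.
\end{equation}
The morphism $\pr\colon\tens(\cY)\to\tens(V)$ that kills $\cY_{\ge2}$ commutes with $\Xi^f$. On $\tens(V)$, the map $\Xi^f_*$ is the usual pushforward of geometric rough paths.

\begin{definition}
Let $\sfb$ be a bracket extension and $\Lambda$ an It\^o--Stratonovich isomorphism. For a branched rough path $\bX$ put
\[
f_*\bX=(\sfr\Theta^f\sfb)_*\bX,\qquad\overline\bX=\Lambda^{-1}\bX,\qquad f_*\overline\bX=\Xi^f_*\overline\bX .
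\]
We call $\pr\overline\bX$ the \emph{Stratonovich lift} of $\bX$. We say that $f$ \emph{commutes with $(\sfb,\Lambda)$ at roughness $\rho$} if \eqref{eq:commute} holds for all branched $\rho$-rough paths with trace in $O$.
\end{definition}

By Lemma~\ref{lem:morphism}, this is equivalent to
\begin{equation}\label{eq:algcommute}
\sfr\,\Theta^f_x\,\sfb\Lambda=\Lambda\,\Xi^f_x\quad\text{in degrees at most $N$, for all }x\in O .
\end{equation}
The condition is preserved when $f$ is composed with affine maps on either side. For $\rho<3$ it always holds, since both pushforwards equal $\D f(x)_*$ on Lie elements of degree at most two. The first nonlinear term appears in degree three.

\begin{lemma}\label{lem:cubic}
With $T=\D f(x)$, we have $\Theta^f_x\ell_3(v)=\ell_3(Tv)-\frac1{12}[Tv,\D^2f(x)(v,v)]$.
\end{lemma}

\begin{proof}
By naturality we may take $V=\R$, with coordinate $t$, and $v=1$. For polynomials $g,h$, formula \eqref{eq:DeltaI} gives
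\begin{equation}\label{eq:sums}
\langle j(1)^{\star m},I_gh\rangle=\sum_{k=0}^{m-1}h(k)\bigl(g(k+1)-g(k)\bigr).
\end{equation}
The coefficient of $m$ is $\langle\log_\star j(1),I_gh\rangle$. So $\ell_3(1)$ takes the value $\frac16$ on $I_t(t^2)$ and $-\frac16$ on $I_{t^2}(t)$. With $w=\D^2f(x)(v,v)$ and $\beta,\gamma\in W^*$, it follows that
\[
\langle\Theta^f_x\ell_3(v),I_\gamma\beta\rangle=-\tfrac1{12}\bigl(\beta(Tv)\gamma(w)-\beta(w)\gamma(Tv)\bigr).
\]
This determines the degree two part. The other parts are given by Proposition~\ref{prop:push}.
\end{proof}

\section{The projectively natural isomorphism}\label{sec:iso}

\subsection{Primary elements}
A map $f\colon O\to W$ is \emph{projective} if $f(x)=(Lx+w)/(\lambda(x)+c)$, where $L$ is linear, $w\in W$, $\lambda\in V^*$, $c\in\R$, and the denominator does not vanish on $O$. For $\alpha\in V^*$ put
\[
p_\alpha(\xi)=\frac{\xi}{1-\alpha(\xi)} .
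\]
Then $p_\alpha\circ p_\beta=p_{\alpha+\beta}$, so $\Theta_0^{p_\alpha}=\exp K_\alpha$ for commuting operators $K_\alpha$ that are linear in $\alpha$. A projective map satisfies $f_x=\D f(x)\circ p_\alpha$ with $\alpha=-\lambda/(\lambda(x)+c)$. Therefore
\begin{equation}\label{eq:projective}
\Theta^f_x=\D f(x)_*\exp K_\alpha .
\end{equation}

The operator $K_\alpha$ is adjoint to the derivation $k_\alpha$ of $\cB(V)$ determined by
\begin{equation}\label{eq:k}
k_\alpha I_g=I_gk_\alpha+mI_{\alpha g},\qquad g\in S^mV^* .
\end{equation}
It lowers degree by one and preserves $\hg$ and $\fq$. It vanishes on $\hg_1$ and $\hg_2$, because $k_\alpha1=0$ and $k_\alpha\gamma=\alpha\gamma$ is a product.

\begin{definition}
An element $y\in\hg$ is \emph{primary} if $K_\alpha y=0$ for all $\alpha\in V^*$.
\end{definition}

By \eqref{eq:projective}, primary elements transform as tensors under projective maps. We will show that every element of $\hg$ is primary modulo commutators.

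Let $A_{\alpha,v}\in\mathfrak{gl}(V)$ be the map $\xi\mapsto\alpha(v)\xi+\alpha(\xi)v$, acting on $\cU(\hg)$ by the derivative of the $\mathrm{GL}(V)$-action. We have
\[
(p_{t\alpha})_x(\xi)=\xi+t\bigl(\alpha(\xi)\xi+A_{\alpha,x}\xi\bigr)+O(t^2).
\]
So the derivative of $\Theta_x^{p_{t\alpha}}$ at $t=0$ is $K_\alpha+A_{\alpha,x}$. Differentiating \eqref{eq:leibniz} in $t$ at $x=0$ gives $K_\alpha(a\star u)=K_\alpha a\star u+a\star K_\alpha u+A_{\alpha,a_1}u$. In particular,
\begin{equation}\label{eq:KV}
K_\alpha[v,y]=[v,K_\alpha y]+A_{\alpha,v}y,\qquad v\in V,\quad y\in\hg_{\ge2}.
\end{equation}

Take dual bases $(e_i)$ and $(e^i)$, write $K_i=K_{e^i}$, and define operators on $\hg$ by
\begin{equation}\label{eq:Pi}
\Omega y=\sum_i[e_i,K_iy],\qquad\Pi|_{\hg_n}=\prod_{m=1}^{n(n-1)}\Bigl(1-\frac\Omega m\Bigr).
\end{equation}

\begin{proposition}\label{prop:primary}
$\Pi$ is a natural projection of $\hg$ onto its primary elements, and $\Pi y-y\in[V,\hg]$ for every $y$. The only primary element of $[V,\hg_2]$ is zero.
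\end{proposition}

\begin{proof}
For linear $T\colon V\to W$ and $\beta\in W^*$ we have $p_\beta\circ T=T\circ p_{T^*\beta}$, and hence $K_\beta T_*=T_*K_{T^*\beta}$. So $\Omega$ and $\Pi$ are natural. Clearly $\Pi y-y\in[V,\hg]$, and $\Pi$ fixes primary elements. Consider the $\mathrm{GL}(V)$-equivariant map
\[
\kappa\colon\hg_n\to V\otimes\hg_{n-1},\qquad\kappa y=\sum_ie_i\otimes K_iy .
\]
We prove by induction that $\kappa\Pi=0$ on $\hg_n$. This implies $\Omega\Pi=0$, so that $\Omega$ is diagonalisable on $\hg_n$ with eigenvalues in $\{0,1,\dots,n(n-1)\}$. For $n\le2$ we have $\kappa=0$. Let $n\ge3$.

\emph{Step 1: an intertwining relation.} Let $E_{ij}$ be the matrix units, so that $A_{e^j,e_i}=\delta_{ij}\id+E_{ij}$. The identity matrix acts on $\hg_{n-1}$ as $n-1$. Since the $K_i$ commute, \eqref{eq:KV} gives
\[
K_j\Omega y=\Omega K_jy+(n-1)K_jy+\sum_iE_{ij}K_iy .
\]
With $J=n-1+\sum_{i,j}E_{ji}\otimes E_{ij}$, acting on $V\otimes\hg_{n-1}$, this reads
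\begin{equation}\label{eq:intertwine}
\kappa\,\Omega=(J+1\otimes\Omega)\,\kappa .
\end{equation}

\emph{Step 2: the spectrum.} Embed $\hg_{n-1}$ in a sum of copies of $V^{\otimes(n-1)}$. On $V\otimes V^{\otimes(n-1)}$ we have $J=\sum_{k=2}^n(1+\tau_{1k})$, where $\tau_{1k}$ exchanges two factors. The Jucys--Murphy element $\sum_k\tau_{1k}$ is diagonalisable with integer eigenvalues \cite{Juc74}. Each $1+\tau_{1k}$ is twice an orthogonal projection. So the eigenvalues of $J$ lie in $\{0,\dots,2(n-1)\}$, and its kernel is $\bigcap_k\ker(1+\tau_{1k})=\bigwedge^nV$.

Since $\Omega$ commutes with $\mathfrak{gl}(V)$, the operators $J$ and $1\otimes\Omega$ commute. By the induction hypothesis their sum is diagonalisable, with integer eigenvalues between $0$ and $2(n-1)+(n-1)(n-2)=n(n-1)$. Its kernel lies in $\ker J$, which is a sum of copies of $\bigwedge^nV$.

\emph{Step 3: the eigenvalue zero does not occur on the image of $\kappa$.} By \eqref{eq:k}, the spaces $k_\alpha\cB(V)_{n-1}$ lie in the span of the expressions of degree $n$ that involve at most $n-1$ operators $I_g$. This span is a quotient of a sum of modules $S^{m_1}V^*\otimes\dots\otimes S^{m_r}V^*$ with $r<n$ and $m_1+\dots+m_r=n$. In each of them some $m_i$ is at least two, so none contains $\bigwedge^nV^*$. Dually, $\kappa$ vanishes on every copy of $\bigwedge^nV$ in $\hg_n$. Thus the image of $\kappa$ contains no such copy.

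By \eqref{eq:intertwine} this image is stable under $J+1\otimes\Omega$, and by Steps 2 and 3 the eigenvalues on it lie in $\{1,\dots,n(n-1)\}$. Hence
\[
\kappa\,\Pi=\prod_{m=1}^{n(n-1)}\Bigl(1-\frac{J+1\otimes\Omega}m\Bigr)\kappa=0 .
\]

For the last claim, let $z=\sum_ie_i\otimes z_i\in V\otimes\hg_2$. By \eqref{eq:KV}, $\kappa\sum_i[e_i,z_i]=Jz$. If this vanishes, then $z$ lies in $\bigwedge^3V\subset V\otimes[V,V]$, and $\sum_i[e_i,z_i]=0$ by the Jacobi identity.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}[Projectively natural It\^o--Stratonovich isomorphism]\label{thm:main}
Let $\sigma\colon\tens(\cQ)\to\cU(\hg)$ be the algebra morphism given by
\[
\sigma(q)=\Pi\,\sfb_0\,\e(q),\qquad q\in\cQ .
\]
Then $\Lambda=\sfr\sigma$ is an It\^o--Stratonovich isomorphism, $\sfb=\sigma\Lambda^{-1}$ is a standard bracket extension, and
\begin{equation}\label{eq:main}
\Theta^f\sigma=\sigma\,\Xi^f\qquad\text{for every projective map }f\colon O\subset V\to W .
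\end{equation}
Consequently, for every $\rho\ge1$, every branched $\rho$-rough path $\bX$ with trace in $O$, and all composable projective maps $f,f'$,
\[
\overline{f_*\bX}=f_*\overline\bX,\qquad\sfb(f_*\bX)=\Theta^f_*(\sfb\bX),\qquad(f'\circ f)_*\bX=f'_*f_*\bX .
\]
\end{theorem}

\begin{proof}
The map $\sigma$ is natural and sends $\cQ$ into $\hg$, so it is a Hopf morphism. By Proposition~\ref{prop:primary} and $\sfr\sfb_0=\id$, we have $\Lambda(q)-\e(q)\in[V,\fg]$. So $\Lambda$ is an It\^o--Stratonovich isomorphism, and $\sfr\sfb=\id$.

Since the $K_\alpha$ preserve $\fq$, formula \eqref{eq:ell} gives
\[
\sigma(\bullet_v^n/n!)=\Pi\ell_n(v)\in\ell_n(v)+[V,\fq].
\]
These elements generate $\fq$. Thus $\fq$ lies in the image of $\sfb$, on which $\sfb\sfr=\id$. So $\sfb$ is standard.

Both sides of \eqref{eq:main} are morphisms over $f$. For $q\in\cQ$ the element $\sigma(q)$ is primary, so \eqref{eq:projective} gives
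\[
\Theta^f_x\sigma(q)=\D f(x)_*\sigma(q)=\sigma(\D f(x)_*q)=\sigma\,\Xi_x^f(q).
\]
Lemma~\ref{lem:morphism}(2) now gives \eqref{eq:main}. It follows that $\sfr\Theta^f\sfb=\Lambda\Xi^f\Lambda^{-1}$ and $\sfb\sfr\Theta^f\sfb=\Theta^f\sfb$. The statements about rough paths follow from Lemma~\ref{lem:morphism}(3), since $\Xi^{f'\circ f}=\Xi^{f'}\Xi^f$.
\end{proof}

The correction formula for differential equations in \cite[\S3.1]{BFT26} uses only that the conversion is a graded Hopf isomorphism. It therefore holds for our $\overline\bX$, with $\Lambda(q)$ in place of $\e(q)$ in the vector fields.

\begin{example}[Comparison with Hoffman's exponential]
By Lemma~\ref{lem:cubic}, $\ell_3(v)$ is primary. So on quasi-geometric rough paths with $\rho<4$ our conversion is Hoffman's. The sums \eqref{eq:sums} give $K_\alpha\ell_4(v)=-\frac16\alpha(v)[v,\ell_2(v)]$. By \eqref{eq:KV}, $[v,[v,\ell_2(v)]]$ is an eigenvector of $\Omega$ with eigenvalue $10$. The first new term is therefore
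\[
\sigma(\bullet_v^4/4!)=\ell_4(v)+\tfrac1{60}[v,[v,\ell_2(v)]].
\]
The Stratonovich lift of a quasi-geometric rough path is the same as Hoffman's at all levels. Indeed, the free Lie algebra on $\R v$ is $\R v$, so
\begin{equation}\label{eq:kills}
\text{every natural Hopf morphism }\cU(\fq)\to\tens(V)\text{ kills }\ell_n(v)\text{ for }n\ge2 .
\end{equation}
\end{example}

\subsection{Optimality}
The next theorem applies to all natural constructions. Its last case shows that the obstruction persists even if one is willing to change the brackets of quasi-geometric rough paths.

\begin{theorem}[Only projective maps commute]\label{thm:optimal}
Let $\sfb$ be any bracket extension and $\Lambda$ any It\^o--Stratonovich isomorphism. Let $O$ be connected, and let $f\colon O\to W$ be smooth and commute with $(\sfb,\Lambda)$ at roughness $\rho$. Then $f$ is projective in each of the following cases:
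\begin{enumerate}
\item $\sfb$ is standard, $\rho\ge3$, and $\D f$ has rank at least two somewhere;
\item $\sfb$ is standard and $\rho\ge4$;
\item $\rho\ge6$, and $\D f$ has rank at least two somewhere.
\end{enumerate}
In case \textup{(1)} it suffices that $f$ commute with the Stratonovich lift of quasi-geometric rough paths. In particular, for $\rho\ge4$ the maps that commute with the pair of Theorem~\ref{thm:main} are exactly the projective ones.
\end{theorem}

\begin{proof}
In each case we verify the hypotheses of Lemma~\ref{lem:lines} in the appendix. Fix $x\in O$ and $v\in V$, and put $T=\D f(x)$ and $w=\D^2f(x)(v,v)$.

(1) Let $R=\pr\,\Lambda^{-1}\sfr$. Since $\sfb$ is standard, the hypothesis gives $R\Theta^f_x=\Xi^f_xR$ on $\fq_{\le3}$. Apply this to $\ell_3(v)$. By Lemma~\ref{lem:cubic} and \eqref{eq:kills} we get $[Tv,w]=0$, that is, $Tv\wedge w=0$.

(2) We again have $Tv\wedge w=0$. For $\beta\in W^*$, the function $\varphi(t)=\beta(f(x+tv))$ also satisfies \eqref{eq:algcommute}. We work over $\R$ and put $z=\sfb\Lambda(\bullet^4/4!)$. By \eqref{eq:dims}, $\cQ_k(\R)=\R\,\bullet^k$ for $k\le3$, so all commutators of degree four in $\fg(\R)$ lie in $\sfr[\fq,\fq]$. Hence $z\in\ell_4(1)+[\fq,\fq]$. As $\sfr$ is injective on $\fq$, condition \eqref{eq:algcommute} gives
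\begin{equation}\label{eq:z}
\Theta^\varphi_tz=\varphi'(t)^4z .
\end{equation}

For a polynomial $G(\xi,\eta)$ vanishing on the diagonal, define $S_G\in\cB(\R)$ linearly by $S_G=I_g(h)$ when $G=h(\xi)(g(\eta)-g(\xi))$. The adjoint of $\Theta_t^\varphi$ acts on $S_G$ by substituting $\varphi_t$ in both variables. For quartic $G$ put $\lambda(G)=\langle z,S_G\rangle$. Then $\lambda(\eta^4-\xi^4)=0$, because $z$ vanishes on products. Also $\lambda((\eta-\xi)^4)=1$, because this $S_G$ is a single vertex and so is primitive.

At a point where $\varphi'\ne0$, write $\varphi_t(\xi)=\varphi'(t)(\xi+a\xi^2+b\xi^3+\dotsb)$. Let $D=\xi^2\partial_\xi+\eta^2\partial_\eta$. Pairing \eqref{eq:z} with $S_G$, first for cubic $G$ and then for $(\eta-\xi)^2$, gives
\[
a\,\lambda(DG)=0,\qquad2b\,\lambda\bigl((\eta-\xi)(\eta^3-\xi^3)\bigr)+a^2\lambda\bigl((\eta^2-\xi^2)^2\bigr)=0 .
\]
If $\lambda(DG)\neq0$ for some $G$, then $\varphi'\varphi''=0$ everywhere, and $\varphi$ is affine. Otherwise, extend $\lambda$ to all quartics by $\lambda(\xi^4)=0$. It then vanishes on $D$ of every cubic, in particular on $2\xi^3\eta+\xi^2\eta^2$ and $\xi^2\eta^2+2\xi\eta^3$. Up to a nonzero factor, therefore, $\lambda(\xi^3\eta)=\lambda(\xi\eta^3)=1$ and $\lambda(\xi^2\eta^2)=-2$. The second equation becomes $b=a^2$. In either case $2\varphi'\varphi'''=3(\varphi'')^2$ wherever $\varphi'\neq0$.

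(3) Suppose that $Tv\wedge w\ne0$. Composing $f$ with affine maps, we obtain a plane curve
\[
c(t)=\bigl(t+O(t^3),\ t^2+O(t^3)\bigr)
\]
that satisfies \eqref{eq:algcommute}. Let $E=\Lambda(\cQ_6\oplus[\cQ_2,\cQ_4])\subset\fg_6(\R)$. By \eqref{eq:dims}, $\dim E=10$. For $y\in E$, formula \eqref{eq:tensorial} gives $\sfr\Theta^c_0\sfb y=\D c(0)_*y$. This element vanishes on every tree that has a vertex labelled by the second coordinate.

Let $\tau$ be a tree with six vertices in which two leaves have the same parent. Merge these leaves into one, label it by the second coordinate, and label all other vertices by the first. For the resulting tree $\tau'$ we have $\phi_0(\tau')=\tau$ modulo degrees above six. Thus $\langle y,\tau\rangle=\langle\Theta_0^c\sfb y,\tau'\rangle=0$.

So $E$ lies in the span of the trees in which no two leaves have the same parent. With $1,\dots,5$ vertices there are $1,1,1,2,4$ such trees. With six vertices, the subtrees above the root have sizes $(5)$, $(4,1)$, $(3,2)$ or $(2,2,1)$, which gives $4+2+1+1=8$ trees. This contradicts $\dim E=10$.
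\end{proof}

\subsection{Relationship with previous approaches}
The use of projective symmetry is inspired by the equivariant symbol calculus of Lecomte and Ovsienko \cite{LO99} and its curved version \cite{Bor02}. Building a splitting as a polynomial in a Casimir-type operator is a known method in that subject and in parabolic geometry; see \cite{CS07}. Here, however, the operators $[v,\cdot\,]$ do not commute, so $\hg$ is not a module over the projective Lie algebra, and we have argued directly.

Theorem~\ref{thm:main} modifies both the isomorphism and the bracket extension of \cite{BFT26}. The extensions $\sfb$ and $\sfb_0$ agree up to degree three, since $\Omega\hg_3\subset[V,\hg_2]\subset\sfb_0(\fg)$. In degree four a change is necessary. The following statement applies in particular to the isomorphisms of \cite{BFT26,FP24}.

\begin{proposition}\label{prop:b0}
Let $\dim V\ge2$ and $\rho\ge4$. The pushforward defined by $\sfb_0$ does not respect composition of projective maps. Hence there is no $\Lambda$ such that all projective maps commute with $(\sfb_0,\Lambda)$ at roughness $\rho$.
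\end{proposition}

The calculation is in Appendix~\ref{app:b0}. We turn to uniqueness. That linear naturality does not suffice is known from \cite{FP24}; see \cite[\S3.1]{BFT26}.

\begin{proposition}[Uniqueness holds exactly up to level three]\label{prop:unique}
Fix a bracket extension $\sfb$.
\begin{enumerate}
\item Two It\^o--Stratonovich isomorphisms that commute with all projective maps at roughness $3$ agree in degrees at most three.
\item For every It\^o--Stratonovich isomorphism there are infinitely many others, pairwise distinct in degree four, that commute with exactly the same smooth maps at every roughness.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $\cQ_2$ the difference is a natural map $S^2V\to\bigwedge^2V$, so it vanishes. Let $q\in\cQ_3$. Condition \eqref{eq:algcommute} for $p_\alpha$ at $0$ gives $\sfr K_\alpha\sfb\Lambda(q)=0$. As $\sfr$ is injective on $\hg_2$, the element $\sfb\Lambda(q)$ is primary. The difference of two such elements lies in $[V,\hg_2]$, so it vanishes by Proposition~\ref{prop:primary}.

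(2) Let $\delta\colon\cQ_4\to[\cQ_2,\cQ_2]$ be natural, and extend it by zero to $\cQ$. By \eqref{eq:tensorial} and Lemma~\ref{lem:morphism}(2), the automorphism $q\mapsto q+\delta(q)$ of $\tens(\cQ)$ commutes with $\Xi^f$ for every smooth $f$. So composing $\Lambda$ with it does not affect \eqref{eq:algcommute}.

It remains to find $\delta\ne0$. The target $\bigwedge^2(S^2V)$ is the Schur functor of shape $(3,1)$. Its multiplicity in $\cQ_4$ is the dimension of the weight space $(3,1)$ of $\cQ_4(\R^2)$, minus $\dim\cQ_4(\R)=2$. Forests with one marked vertex are counted, by the number of unmarked vertices, by $F_1=1+3x+9x^2+26x^3+\dotsb$. By Theorem~\ref{thm:BFT}, the dimension we need is the coefficient of $x^3$ in $F_1/F^2$. Since $F^{-2}=1-2x-x^2+O(x^4)$, it equals $5$. So the maps $\delta$ form a space of dimension three.
\end{proof}

\begin{remark}
The conjecture in \cite[\S3.3]{BFT26} does not specify its naturality constraint. Part (2) excludes every constraint that asks for \eqref{eq:commute} on some class of smooth maps. It does not address constraints of other kinds.
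\end{remark}

\section{The case of manifolds}\label{sec:manifolds}

Let $M$ be a manifold of dimension $d\ge2$, with charts valued in $V$. Following \cite{Fer22}, a \emph{branched rough path on $M$} includes its brackets. It is a path in $M$ together with a rough path over $\hg(V)$ above its coordinates, for each chart and each compact time interval spent in that chart. These must be compatible with restriction, and with $\Theta^f_*$ for the transition maps $f$. Replacing $\cU(\hg)$ and $\Theta^f$ by $\tens(\cY)$ and $\Xi^f$ defines \emph{$\cY$-geometric rough paths on $M$}. Applying $\pr$ to one of these gives an ordinary geometric rough path on $M$.

The Lie algebra $\hg$ is a subalgebra of the Lie algebra of trees decorated by the graded dual of $A$. The latter is free \cite{Foi02,Cha10}, so $\hg$ is free by the Shirshov--Witt theorem \cite[Theorem 2.5]{Reu93}. Choose once and for all a natural complement $\mathcal Z$ of $\sigma(\cQ)\oplus[\hg,\hg]$ in $\hg$, and put
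\[
\cY=\sigma(\cQ)\oplus\Pi\mathcal Z .
\]
By Proposition~\ref{prop:primary}, this is a natural space of primary free generators. We identify $\tens(\cY)$ with $\cU(\hg)$. The second summand accounts for the freedom in the choice of brackets.

\subsection{Projective normal coordinates}
Two torsion-free connections are \emph{projectively equivalent} if
\[
\widehat\nabla_vw=\nabla_vw+\Upsilon(v)w+\Upsilon(w)v
\]
for a one-form $\Upsilon$. This holds exactly when they have the same unparametrised geodesics, and exactly when their Christoffel symbols give the same $v\wedge\Gamma(v,v)$. An equivalence class is a \emph{projective structure}. The tensor $P=\mathrm{Ric}/(d-1)$ changes by
\begin{equation}\label{eq:schouten}
\widehat P(v,v)=P(v,v)-(\nabla_v\Upsilon)(v)+\Upsilon(v)^2 ;
\end{equation}
see \cite{Eas08} for these facts.

Along the geodesic $\gamma(t)=\exp_x(tv)$, let $u_0,u_1$ solve $u''+P(\gamma',\gamma')u=0$ with initial data $(1,0)$ and $(0,1)$. Put
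\[
n_x(\gamma(t))=\frac{u_1(t)}{u_0(t)}\,v .
\]
The right side depends only on $tv$. Setting $t=1$ shows that $n_x$ is a chart around $x$ with values in $T_xM$. It depends smoothly on $x$, and its differential at $x$ is the identity. The next lemma is classical (compare \cite{VT25}), and we include its proof.

\begin{lemma}\label{lem:normal}
For projectively equivalent connections, $\widehat n_x=p_{\Upsilon_x}\circ n_x$ near $x$.
\end{lemma}

\begin{proof}
Let $c(t)=\int_0^t\Upsilon(\gamma')$. The $\widehat\nabla$-affine parameter $\hat t$ of $\gamma$ satisfies $\dif\hat t/\dif t=e^{2c}$. If $u$ solves the equation above, then \eqref{eq:schouten} gives
\[
\frac{\dif^2}{\dif\hat t^2}(e^cu)=e^{-3c}\bigl(u''+c''u-(c')^2u\bigr)=-\widehat P\Bigl(\frac{\dif\gamma}{\dif\hat t},\frac{\dif\gamma}{\dif\hat t}\Bigr)e^cu .
\]
Comparing initial data, $\hat u_1=e^cu_1$ and $\hat u_0=e^c(u_0-\Upsilon_x(v)u_1)$. Taking the quotient proves the claim.
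\end{proof}

\subsection{The It\^o--Stratonovich correspondence}
In a chart, let $\nu_x$ be the germ $(V,0)\to(V,x)$ that represents $n_x^{-1}$. By Lemma~\ref{lem:morphism}(2) there is a unique morphism $\Sigma^\nabla\colon\tens(\cY)\to\cU(\hg)$ over the identity with
\[
\Sigma^\nabla_x(y)=\Theta^{\nu_x}_0(y),\qquad y\in\cY .
\]

\begin{theorem}[It\^o--Stratonovich correspondence on manifolds]\label{thm:manifold}
Let $\nabla$ be a torsion-free connection on $M$ and let $\rho\ge1$.
\begin{enumerate}
\item The morphisms $(\Sigma^\nabla)^{-1}$ define a trace-preserving bijection from branched to $\cY$-geometric $\rho$-rough paths on $M$.
\item This bijection depends only on the projective structure of $\nabla$. It commutes with diffeomorphisms that preserve projective structures.
\item If $\rho\ge3$, the resulting Stratonovich lift $R=\pr\,(\Sigma^\nabla)^{-1}$ determines the projective structure. In every chart,
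\begin{equation}\label{eq:christoffel}
R_x\ell_3(v)=-\tfrac1{12}[v,\Gamma_x(v,v)].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\D\nu_x(0)=\id$, the map $\Sigma_x^\nabla-\id$ lowers degree on $\cY$, and hence everywhere by \eqref{eq:leibniz}. So $\Sigma^\nabla$ is an invertible morphism. Let $f$ be the transition map to a second chart, marked by primes. Then $f\circ\nu_x=\nu'_{f(x)}\circ\D f(x)$. Hence $\Theta^f\Sigma^\nabla=\Sigma'^{\,\nabla}\Xi^f$ on $\cY$, and so everywhere. Now apply Lemma~\ref{lem:morphism}(3).

(2) Lemma~\ref{lem:normal} gives $\Theta_0^{\nu_x}=\Theta_0^{\hat\nu_x}\exp K_{\Upsilon_x}$. The elements of $\cY$ are primary, so $\Sigma^\nabla=\Sigma^{\widehat\nabla}$. The computation in (1) applies to any diffeomorphism carrying one connection to another, which gives the second claim.

(3) We have $\Sigma^\nabla=\id$ on $\cY_{\le2}$ at every point. By \eqref{eq:leibniz}, the same holds on $\hg_{\le2}$ and on $[V,\hg_2]$. Together with \eqref{eq:kills}, this gives
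\begin{equation}\label{eq:local}
R_x\ell_2(v)=0,\qquad c_x(v):=R_x\ell_3(v)\in[V,V].
\end{equation}
Apply the identity $R'\Theta^f=\Xi^fR$ to $\ell_3(v)$. With $T=\D f(x)$, Lemma~\ref{lem:cubic} gives
\[
c'_{f(x)}(Tv)-\tfrac1{12}[Tv,\D^2f(x)(v,v)]=T_*c_x(v).
\]
The Christoffel symbols satisfy $\Gamma'(Tv,Tv)+\D^2f(x)(v,v)=T\Gamma(v,v)$. Therefore
\begin{equation}\label{eq:tensor}
c_x(v)+\tfrac1{12}[v,\Gamma_x(v,v)]
\end{equation}
is a tensor field. We evaluate it at the centre of the chart $n_x$. There $\Sigma^\nabla$ is the identity on $\cY$, hence on $\hg_3$, and so $c=0$ by \eqref{eq:kills}. Lines through the centre are unparametrised geodesics, so $[v,\Gamma(v,v)]=0$ there as well. This proves \eqref{eq:christoffel}. By Lemma~\ref{lem:morphism}(4), its left side is determined by the action of $R$ on rough paths when $\rho\ge3$.
\end{proof}

For the flat connection on $V$ we have $\Sigma^\nabla=\id$, and the correspondence sends $\sfb\bX$ to the rough path $\overline\bX$ of Theorem~\ref{thm:main}. We finish by showing that other constructions cannot avoid a projective structure.

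\begin{proposition}
Suppose that morphisms $R\colon\cU(\fq)\to\tens(V)$ over the identity are given in the charts of $M$, compatibly with transition maps. Assume that they agree with Hoffman's lift to leading order, in the sense of \eqref{eq:local}. Then $M$ has a projective structure that is preserved by every diffeomorphism commuting with $R$ on $3$-rough paths.
\end{proposition}

\begin{proof}
The argument above shows that \eqref{eq:tensor} is a tensor field for every torsion-free connection. Fix a $\mathrm{GL}(V)$-invariant complement, in $S^3V^*\otimes\bigwedge^2V$, of the image of $\Gamma\mapsto[v,\Gamma(v,v)]$. The kernel of this map consists of the projective changes of connection. So there is exactly one projective structure for which \eqref{eq:tensor} takes values in the complement. It is defined by $R$ in degree three alone, and is therefore preserved as stated.
\end{proof}

\appendix

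\section{Calculation for Proposition \ref{prop:b0}}\label{app:b0}

Suppose that composition is respected. By Lemma~\ref{lem:morphism}(4), the operators $\sfr\exp(K_\alpha)\sfb_0$ commute on $\fg_{\le4}$, and hence so do the $\sfr K_\alpha\sfb_0$. Let $d_\alpha$ be the adjoint derivations of $\hck(V^*)$. Then $[d_\alpha,d_\beta]$ maps elements of degree two to combinations of forests with at least two components.

Let $M_\gamma$ be multiplication by $\bullet_\gamma$, and put $C_\gamma=M_\gamma-B_\gamma$. Write $\{\cdot,\cdot\}$ for the anticommutator. Since $\pi(\alpha\gamma)=\alpha\gamma-B_\gamma\alpha-B_\alpha\gamma$, natural growth gives
\[
2\,h\top\pi(\alpha\gamma)=\bigl(M_\gamma B_\alpha+M_\alpha B_\gamma-B_\gamma M_\alpha-B_\alpha M_\gamma-\{B_\alpha,B_\gamma\}\bigr)h .
\]
So the adjoint of $\sfb_0$ turns $I_{\alpha\gamma}=B_\gamma M_\alpha+B_\alpha M_\gamma+B_{\alpha\gamma}$ into $M_\alpha M_\gamma-\frac12\{C_\alpha,C_\gamma\}$. By \eqref{eq:k} this operator is $[d_\alpha,B_\gamma]$. Also $[d_\alpha,M_\gamma]=M_\alpha M_\gamma$. Hence $[d_\alpha,C_\gamma]=\frac12\{C_\alpha,C_\gamma\}$, and the Jacobi identity gives
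\[
[[d_\alpha,d_\beta],C_\gamma]=\tfrac14[[C_\beta,C_\alpha],C_\gamma].
\]
As $[d_\alpha,d_\beta]\bullet_\alpha=0$, we obtain
\[
[d_\alpha,d_\beta](C_\alpha\bullet_\alpha)=\tfrac14\bigl(C_\beta C_\alpha^2-2C_\alpha C_\beta C_\alpha+C_\alpha^2C_\beta\bigr)\bullet_\alpha .
\]
A word in the $C$'s applied to $\bullet_\alpha$ contains exactly one ladder, obtained by replacing each $C$ with $-B$. For independent $\alpha,\beta$ the three ladders on the right are independent. This is a contradiction. The second assertion of the proposition follows because $\Xi^f$ respects composition. \qed

\section{A criterion for a map to be projective}

The following is an infinitesimal form of the fundamental theorem of projective geometry.

\begin{lemma}\label{lem:lines}
Let $O$ be connected, and let $f\colon O\to W$ be smooth with $\D f(x)v\wedge\D^2f(x)(v,v)=0$ for all $x,v$. Then $f$ is projective if either
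\begin{enumerate}
\item[(a)] $\D f$ has rank at least two somewhere, or
\item[(b)] every function $\varphi(t)=\beta(f(x+tv))$, $\beta\in W^*$, satisfies $2\varphi'\varphi'''=3(\varphi'')^2$ wherever $\varphi'\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. Let $O'$ be the open set where $T=\D f$ has rank at least two in case (a), and at least one in case (b). Near a point of $O'$ choose $\beta$ with $\beta T\ne0$. The linear form $\beta T$ divides the quadratic form $\beta\D^2f$. In case (b) this follows from the differential equation. In case (a) it follows from $\beta T\cdot\beta'\D^2f=\beta'T\cdot\beta\D^2f$, with $\beta'T$ independent of $\beta T$. Since $\D^2f(v,v)$ is parallel to $Tv$, there is a smooth one-form $a$ with
\[
\D^2f(v,w)=a(v)Tw+a(w)Tv .
\]
Put $b(u,v)=(\partial_ua)(v)-a(u)a(v)$. Differentiating gives
\[
\D^3f(u,v,w)=b(u,v)Tw+b(u,w)Tv+2\bigl(a(u)a(v)Tw+a(u)a(w)Tv+a(v)a(w)Tu\bigr).
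\]
The symmetry of $\D^3f$ implies $(2b(u,v)-b(v,u))Tv=b(v,v)Tu$. We have $b(v,v)=0$: in case (a) by this identity, and in case (b) by the differential equation. The identity then reads $3b(u,v)Tv=0$, so $b=0$. Thus $a$ is closed, and locally $a=-\dif h/h$ for a positive function $h$. It follows that $\D^2h=0$ and $\D^2(hf)=0$. So $f$ is locally projective on $O'$.

Let $g$ be a projective map, with denominator $h$, that equals $f$ near a point of $O'$. Its rank is constant. So every limit point in $O\setminus\{h=0\}$ of the interior of $\{f=g\}$ lies in $O'$, where $f$ is analytic. Hence $f=g$ on a component of $O\setminus\{h=0\}$. If this component is not $O$, it contains a half-ball centred at a point of $O\cap\{h=0\}$. As $f$ is bounded near that point, the numerator of $g$ vanishes on $\{h=0\}$. Then $g$ is constant, a contradiction.
\end{proof}

\end{document}
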